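\documentclass[oneside]{amsart}
\usepackage{amsthm,amssymb}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\DeclareMathOperator{\interior}{int}
\DeclareMathOperator{\Hess}{Hess}

\begin{document}

\title{Total Absence of Finite Blocking on $S^{2}$ by Counting Shortest Paths}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A Riemannian manifold is totally insecure if, for all points $x$ and $y$, no
finite set disjoint from $\{x,y\}$ meets every geodesic from $x$ to $y$. Gerber
and Liu used non-uniform hyperbolicity to obtain real analytic metrics on
$S^{2}$ with this property. We give a short elementary proof of their theorem.
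It shows that a $C^{2}$ metric on $S^{2}$ is totally insecure as soon as it has
three closed geodesics bounding disjoint disks.
\end{abstract}

\maketitle

\section{Introduction}

Let $(S,h)$ be a Riemannian manifold. Throughout, manifolds are connected,
metrics are at least $C^{2}$, and geodesics have unit speed and positive length.
Given points $x,y\in S$, possibly equal, we say that a set
$P\subset S\setminus\{x,y\}$ \emph{blocks} $(x,y)$ if each geodesic from $x$ to
$y$ meets $P$. The pair is \emph{secure} if some finite set blocks it, and
\emph{insecure} otherwise. When all of its pairs are insecure, $(S,h)$ is called
\emph{totally insecure}.

In a compact flat manifold every pair is secure, by work of E.~Gutkin and
V.~Schroeder \cite{GutkinSchroeder}. K.~Burns and Gutkin \cite{BurnsGutkin} and
J.-F.~Lafont and B.~Schmidt \cite{LafontSchmidt} proved total insecurity for
compact manifolds with positive topological entropy and no conjugate points.
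V.~Bangert and Gutkin \cite{BangertGutkin} proved it for all metrics on closed
surfaces of genus at least two, and for generic metrics on the torus. The first
examples on $S^{2}$ and $P^{2}(\mathbb{R})$ are due to M.~Gerber and L.~Liu
\cite{GerberLiu}, who showed that the real analytic metrics of Burns and Gerber
\cite{BurnsGerber} can be taken totally insecure. Their proof, the only one we
know of, uses invariant cone fields, a Lyapunov function, the ergodicity of the
geodesic flow, and \L ojasiewicz's theorem on analytic sets. In this paper we
prove their theorem without these tools, and under weaker hypotheses. The one
feature of their metrics on $S^{2}$ that we need is that three closed geodesics
bound disjoint disks.

The proof has two steps. The first (Proposition \ref{pro:Counting}) treats a
compact surface $M$ with convex boundary and negative Euler characteristic. The
number of homotopy classes of paths from $x$ to $y$ in $M$ grows exponentially
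with the length, and the shortest path in each class is a geodesic. A blocking
point cuts such a geodesic in two, and the homotopy class of the shorter piece
almost determines the geodesic. Hence a finite blocking set would force
subexponential growth. The second step (Lemma \ref{lem:Pants}) uses a rational
map of degree four to produce such a surface $M$ with a local isometry
\emph{onto} the sphere.

Several ingredients come from earlier work. Cutting at a blocking point and
keeping the shorter piece is the device of Burns and Gutkin
\cite[Lemmas 3.1 and 3.2]{BurnsGutkin} and of Lafont and Schmidt
\cite{LafontSchmidt}, and Gutkin \cite{Gutkin} developed it further. These
authors count all geodesics, and they exclude conjugate points in order to treat
every pair $(x,y)$. We avoid that assumption by counting only geodesics that are
shortest in their homotopy classes. Such geodesics, and the classical fact that
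they cannot have corners, were applied to blocking by Bangert and Gutkin
\cite{BangertGutkin} and by W.~K.~Ho \cite{Ho}. The three-disk hypothesis, and
the use of convex surfaces of negative Euler characteristic, appear in the work
of J.~Denvir and R.~S.~MacKay \cite{DenvirMacKay} on chaotic geodesic flows.
Lifting a blocking set to a finite cover is standard; see
\cite{GutkinSchroeder}, and \cite{Monteil} for branched covers of translation
surfaces.

\section{Concave Disks and Totally Insecure Metrics}\label{sec:Metrics}

Let $\mathcal{C}$ be a closed disk with $C^{2}$ boundary in a Riemannian
surface. Let $k$ be the geodesic curvature of $\partial\mathcal{C}$, taken
positive where the curvature vector points into $\mathcal{C}$. We call
$\mathcal{C}$ \emph{concave} if either $k\equiv0$, so that
$\partial\mathcal{C}$ is a closed geodesic, or $k<0$ everywhere. The following
theorem is proved in Section \ref{sec:Proof}.

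\begin{thm}\label{thm:Main}
Let $S$ be a closed surface with a $C^{2}$ Riemannian metric $h$. If $(S,h)$
contains $q$ pairwise disjoint concave disks, where $q>\chi(S)$, then $(S,h)$ is
totally insecure.
\end{thm}

Gerber and Liu start from a $C^{\infty}$ metric $g$ on a closed surface $S$ for
which there are disjoint closed disks $\mathcal{C}_{1},\dots,\mathcal{C}_{q}$,
called caps, such that:
\begin{enumerate}
\item each $\partial\mathcal{C}_{i}$ is a closed geodesic of $g$;
\item the curvature of $g$ is negative on $S\setminus\bigcup_{i}\mathcal{C}_{i}$.
\end{enumerate}
They also require the caps to be radially symmetric, with nonnegative monotone
curvature of a prescribed form near the boundary. Their main theorem
\cite[Theorem 2.3]{GerberLiu} asserts total insecurity for every $C^{3}$ metric
$h$ that agrees with $g$ to second order on the circles
$\partial\mathcal{C}_{i}$, is $C^{2}$ close to $g$ on $S$, and is $C^{3}$ close
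to $g$ near these circles. (Their proof takes $h$ to be real analytic.) That
theorem is contained in the next one, which has no closeness assumption.

\begin{thm}\label{thm:GerberLiu}
Suppose $g$ satisfies (1) and (2). If $h$ is any $C^{2}$ metric on $S$ that
agrees with $g$ to first order on each $\partial\mathcal{C}_{i}$, then $(S,h)$
is totally insecure.
\end{thm}

\begin{proof}
The Gauss--Bonnet theorem for $g$ on
$\mathcal{N}=S\setminus\bigcup_{i}\interior\mathcal{C}_{i}$ gives
\[
2\pi(\chi(S)-q)=\int_{\mathcal{N}}K_{g}\,dA_{g}<0 .
\]
The two metrics have the same Christoffel symbols along
$\partial\mathcal{C}_{i}$, so this curve is also a closed geodesic of $h$. Thus
Theorem \ref{thm:Main} applies.
\end{proof}

We also recover the existence statement \cite[Corollary 2.4]{GerberLiu}, with an
explicit example.

\begin{cor}\label{cor:Analytic}
Let $g_{0}$ be the round metric on the unit sphere $S^{2}\subset\mathbb{R}^{3}$.
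The real analytic metric
\begin{equation}\label{eq:Example}
h=e^{6(x_{1}^{4}+x_{2}^{4}+x_{3}^{4})}g_{0}
\end{equation}
is totally insecure, and so is its quotient on $P^{2}(\mathbb{R})$. On every
closed real analytic surface there is a $C^{1}$ open set of totally insecure
metrics that contains real analytic metrics.
\end{cor}

\begin{proof}
When a metric is multiplied by $e^{2\phi}$, the curvature $k$ of the boundary of
a disk becomes $e^{-\phi}(k+\partial_{\nu}\phi)$, where $\nu$ is the outward
unit normal. For (\ref{eq:Example}), take the six disjoint disks of spherical
radius $\pi/6$ centered on the coordinate axes. In polar coordinates about any
of the centers,
\[
\phi=3\cos^{4}r+3(\cos^{4}\theta+\sin^{4}\theta)\sin^{4}r .
\]
At $r=\pi/6$ we have $k=\sqrt{3}$ and $\partial_{r}\phi\le-3\sqrt{3}/2$. So the
six disks are concave for $h$, and they project to three disjoint concave disks
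in $P^{2}(\mathbb{R})$. Theorem \ref{thm:Main} applies to both surfaces.

On an arbitrary closed real analytic surface $S$, fix a smooth metric and three
disjoint smooth disks, and choose $\phi$ with $k+\partial_{\nu}\phi<0$ on their
boundaries. The metrics for which these three boundaries have negative geodesic
curvature therefore form a nonempty $C^{1}$ open set. They are totally insecure,
since $\chi(S)<3$. Finally, real analytic metrics are $C^{1}$ dense. Indeed, a
compact real analytic manifold embeds analytically in some $\mathbb{R}^{N}$
\cite{Morrey}, a smooth metric on it is the restriction of a tensor
$\sum a_{ij}\,dx_{i}\,dx_{j}$, and the $a_{ij}$ can be $C^{1}$ approximated by
polynomials.
\end{proof}

\begin{rem}
Two disks would not be enough on $S^{2}$. A sphere of revolution with a
cylindrical band contains two disjoint disks with geodesic boundary, yet every
geodesic from one pole back to itself passes through the other pole.
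\end{rem}

\section{Shortest Paths in Convex Domains}\label{sec:Convex}

\begin{defn}
Let $M^{+}$ be a Riemannian surface without boundary, not necessarily complete.
A \emph{convex domain} is a compact connected subsurface $M\subset M^{+}$ with
$C^{2}$ boundary, possibly empty, such that on each boundary circle the
curvature vector either vanishes identically or is everywhere nonzero and points
into $M$. A \emph{geodesic in $M$} is a geodesic of $M^{+}$ whose image lies in
$M$.
\end{defn}

Homotopies of paths are taken within $M$ and fix the endpoints. A path in $M$,
parametrized by arc length, is \emph{minimal} if it is shortest in its homotopy
class. Subpaths of minimal paths are minimal. The next lemma collects some
standard facts.

\begin{lem}\label{lem:Minimal}
Let $M$ be a convex domain.
\begin{enumerate}
\item There is a $\delta>0$ such that every geodesic loop in $M$ has length at
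least $\delta$.
\item Every homotopy class of paths in $M$ contains a minimal path. Given the
endpoints and $T>0$, only finitely many classes contain a path of length at most
$T$.
\item Every nonconstant minimal path is a geodesic.
\end{enumerate}
\end{lem}

\begin{proof}
For (1), let $\delta$ be a positive lower bound for the injectivity radius of
$M^{+}$ on the compact set $M$.

The universal cover of $M$, with the lifted path metric, is a complete, locally
compact length space. By the Hopf--Rinow theorem
\cite[Proposition I.3.7]{BridsonHaefliger}, any two of its points are joined by
a shortest path, and its closed balls are compact. A compact ball contains only
finitely many lifts of a given point. This proves (2).

For (3), we claim that every sufficiently short geodesic of $M^{+}$ with
endpoints in $M$ lies in $M$. Otherwise there are arbitrarily short geodesics
$\sigma$ whose endpoints lie on a single boundary circle $B$ and whose other
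points lie outside $M$. If $B$ is a geodesic, then the endpoints of $\sigma$ are
also joined by a short arc of $B$. This contradicts the uniqueness of geodesics
of length less than $\delta$. In the other case, write $M=\{u\le0\}$ near $B$,
where $u$ is $C^{2}$ and $du\ne0$. The curvature assumption says that
$\Hess u(v,v)>0$ for unit vectors $v\in\ker du$ based on $B$, and by continuity
this holds near $B$. But at a maximum of $u\circ\sigma$ we have $du(\sigma')=0$
and $\Hess u(\sigma',\sigma')=(u\circ\sigma)''\le0$. This proves the claim.

Now consider a sufficiently short piece of a minimal path. The unique shortest
path in $M^{+}$ between its endpoints is a geodesic, which lies in $M$ by the
claim. The piece and this geodesic lie in a small simply connected subset of
$M$, so they are homotopic. By minimality they coincide, and (3) follows.
\end{proof}

\section{Counting Homotopy Classes}\label{sec:Counting}

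\begin{prop}\label{pro:Counting}
Let $M$ be a convex domain with $\chi(M)<0$. For all $x,y\in M$ and every finite
set $P\subset M\setminus\{x,y\}$, some geodesic in $M$ from $x$ to $y$ misses
$P$.
\end{prop}

\begin{proof}
Choose $D$ so that any two points of $M$ are joined in $M$ by a path of length
at most $D$. Let $n(T)<\infty$ be the number of homotopy classes of paths from
$x$ to $y$ that contain a path of length at most $T$.

Since $\chi(M)<0$, there are two loops at $x$ whose classes generate a free
subgroup of rank two in $\pi_{1}(M,x)$. Let $\ell$ bound their lengths. The
$2^{m}$ products of $m$ such loops, each followed by a fixed path to $y$ of
length at most $D$, lie in distinct classes. Hence
\begin{equation}\label{eq:Lower}
n(m\ell+D)\ge2^{m},\qquad m=0,1,2,\dots.
\end{equation}

Suppose that every geodesic in $M$ from $x$ to $y$ meets $P$. We will show that
\begin{equation}\label{eq:Upper}
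n(T)\le1+2|P|\,(1+T/\delta)\,n(T/2+D),
\end{equation}
with $\delta$ as in Lemma \ref{lem:Minimal}. Choose a minimal path in each of
the $n(T)$ classes. At most one of these paths is constant. Each of the others
is a geodesic, so it can be written as a concatenation $\alpha\beta$, where
$\alpha$ runs from $x$ to a point $z\in P$ and $\beta$ runs from $z$ to $y$.
Both pieces have positive length, and one of them has length at most $T/2$.
Choose such a piece, and give the geodesic a \emph{label} that records $z$,
whether the chosen piece is the first or the second, and the homotopy class of
that piece.

Appending a fixed path from $z$ to $y$, or prepending one from $x$ to $z$, is
injective on homotopy classes. Taking these paths of length at most $D$, we see
that there are at most $2|P|\,n(T/2+D)$ labels.

It remains to show that at most $1+T/\delta$ of our geodesics share a label. Let
$\alpha\beta$ and $\alpha'\beta'$ have the same label, and suppose that it
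records the first piece; the other case follows by reversing directions. The
paths $\alpha$ and $\alpha'$ are homotopic and minimal, so they have the same
length. Therefore $\alpha'\beta$ is minimal, as $\alpha\beta$ is, and so it is a
geodesic. The geodesics $\alpha\beta$ and $\alpha'\beta$ have the same length
and share the segment $\beta$, which forces $\alpha'=\alpha$. Thus all geodesics
with this label have the same initial vector. Of any two of them, the longer is
the shorter followed by a geodesic loop at $y$, so their lengths differ by at
least $\delta$. This proves (\ref{eq:Upper}).

Put $T_{j}=2^{j}+2D$, so that $T_{j}/2+D=T_{j-1}$. By (\ref{eq:Upper}) there is
a constant $C$ such that $n(T_{j})\le C\,2^{j}\,n(T_{j-1})$ for all $j\ge1$.
Hence $\log_{2}n(T_{j})=O(j^{2})$. But (\ref{eq:Lower}) gives
$\log_{2}n(T_{j})\ge\lfloor2^{j}/\ell\rfloor$, a contradiction.
\end{proof}

\begin{cor}\label{cor:Project}
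Let $M\subset M^{+}$ be a convex domain with $\chi(M)<0$, and let
$f:M^{+}\to(S,h)$ be a local isometry. Then every pair of points of $f(M)$ is
insecure in $(S,h)$.
\end{cor}

\begin{proof}
Let $x=f(\widehat{x})$ and $y=f(\widehat{y})$, with
$\widehat{x},\widehat{y}\in M$, and let $P\subset S\setminus\{x,y\}$ be finite.
The set $M\cap f^{-1}(P)$ is compact and discrete, hence finite, and it contains
neither $\widehat{x}$ nor $\widehat{y}$. By Proposition \ref{pro:Counting}, some
geodesic in $M$ from $\widehat{x}$ to $\widehat{y}$ misses it. The image of this
geodesic under $f$ is a geodesic from $x$ to $y$ that misses $P$.
\end{proof}

\section{Proof of Total Insecurity}\label{sec:Proof}

If a sphere has five disjoint concave disks, we can delete the interiors of
three that miss $x$ and $y$, and apply Corollary \ref{cor:Project} to what
remains. This already covers the metric (\ref{eq:Example}). With only three
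disks, we first pass to a branched cover in which each disk has one copy to
delete and another to keep.

\begin{lem}\label{lem:Pants}
If $(S^{2},h)$ contains three disjoint concave disks, then there are a convex
domain $M\subset M^{+}$ with $\chi(M)=-1$ and a local isometry
$f:M^{+}\to(S^{2},h)$ with $f(M)=S^{2}$.
\end{lem}

\begin{proof}
Identify $S^{2}$ with $\widehat{\mathbb{C}}=\mathbb{C}\cup\{\infty\}$ by a
diffeomorphism so that the disks, now called
$\mathcal{C}_{0},\mathcal{C}_{1},\mathcal{C}_{\infty}$, contain $0,1,\infty$,
respectively, in their interiors. Consider the rational map
\[
f(z)=\frac{z^{3}(z-2)}{1-2z}=1+\frac{(z-1)^{3}(z+1)}{1-2z},
\qquad
f'(z)=-\frac{6z^{2}(z-1)^{2}}{(1-2z)^{2}} .
\]
It has degree four. Its critical points are $0,1,\infty$, and each is a fixed
point of local degree three. These three points have one further preimage each,
namely $2,-1,1/2$, and these are not critical.

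For $a\in\{0,1,\infty\}$, the only critical value in $\mathcal{C}_{a}$ is $a$.
Therefore $f^{-1}(\mathcal{C}_{a})$ is the disjoint union of two closed disks: a
disk $\mathcal{A}_{a}$ containing $a$, which covers $\mathcal{C}_{a}$ with degree
three, and a disk $\mathcal{B}_{a}$, which maps diffeomorphically onto
$\mathcal{C}_{a}$. Give $M^{+}=\widehat{\mathbb{C}}\setminus\{0,1,\infty\}$ the
metric $f^{*}h$, so that $f$ is a local isometry on $M^{+}$, and let
\[
M=\widehat{\mathbb{C}}\setminus
\interior(\mathcal{A}_{0}\cup\mathcal{A}_{1}\cup\mathcal{A}_{\infty}).
\]
This is a sphere with three holes, so $\chi(M)=-1$. Near
$\partial\mathcal{A}_{a}$, the map $f$ carries $M$ to the outside of the concave
disk $\mathcal{C}_{a}$, so $M$ is a convex domain. Each point of
$\mathcal{C}_{a}$ has a preimage in $\mathcal{B}_{a}\subset M$, and each point
outside the three disks has all of its preimages in $M$. Hence $f(M)=S^{2}$.
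\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:Main}]
Let $x,y\in S$. By Corollary \ref{cor:Project}, it suffices to find a convex
domain $M\subset M^{+}$ with $\chi(M)<0$ and a local isometry $f:M^{+}\to S$
with $x,y\in f(M)$.

If $\chi(S)=2$, then $q\ge3$, and Lemma \ref{lem:Pants} provides $M$ and $f$.

If $\chi(S)=1$, the double cover of $S$ is a sphere with $2q\ge4$ disjoint
concave disks. Apply Lemma \ref{lem:Pants} to this sphere, and compose with the
covering map.

If $\chi(S)=0$, then $q\ge1$ and $\pi_{1}(S)$ maps onto $\mathbb{Z}$. So there
is a connected three-sheeted Riemannian cover $f:M^{+}\to S$, and $M^{+}$
contains three disjoint concave disks. Choose a lift of $x$ and a lift of $y$.
One of the three disks contains neither lift. Deleting its interior from $M^{+}$
leaves a convex domain $M$ with $\chi(M)=-1$.

If $\chi(S)<0$, take $M=M^{+}=S$, and let $f$ be the identity.
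\end{proof}

\begin{thebibliography}{99}

\bibitem{BangertGutkin} V.~Bangert and E.~Gutkin, \emph{Insecurity for compact
surfaces of positive genus}, Geom. Dedicata \textbf{146} (2010), 165--191.

\bibitem{BridsonHaefliger} M.~R.~Bridson and A.~Haefliger, \emph{Metric spaces
of non-positive curvature}, Springer, Berlin, 1999.

\bibitem{BurnsGerber} K.~Burns and M.~Gerber, \emph{Real analytic Bernoulli
geodesic flows on $S^{2}$}, Ergodic Theory Dynam. Systems \textbf{9} (1989),
27--45.

\bibitem{BurnsGutkin} K.~Burns and E.~Gutkin, \emph{Growth of the number of
geodesics between points and insecurity for Riemannian manifolds}, Discrete
Contin. Dyn. Syst. \textbf{21} (2008), 403--413; arXiv:math/0701579.

\bibitem{DenvirMacKay} J.~Denvir and R.~S.~MacKay, \emph{Consequences of
contractible geodesics on surfaces}, Trans. Amer. Math. Soc. \textbf{350}
(1998), 4553--4568.

\bibitem{GerberLiu} M.~Gerber and L.~Liu, \emph{Real analytic metrics on $S^{2}$
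with total absence of finite blocking}, arXiv:1109.1336.

\bibitem{Gutkin} E.~Gutkin, \emph{Topological entropy and blocking cost for
geodesics in Riemannian manifolds}, arXiv:0711.1662.

\bibitem{GutkinSchroeder} E.~Gutkin and V.~Schroeder, \emph{Connecting geodesics
and security of configurations in compact locally symmetric spaces}, Geom.
Dedicata \textbf{118} (2006), 185--208.

\bibitem{Ho} W.~K.~Ho, \emph{On blocking numbers of surfaces}, arXiv:0807.2934.

\bibitem{LafontSchmidt} J.-F.~Lafont and B.~Schmidt, \emph{Blocking light in
compact Riemannian manifolds}, Geom. Topol. \textbf{11} (2007), 867--887.

\bibitem{Monteil} T.~Monteil, \emph{On the finite blocking property},
arXiv:math/0406510.

\bibitem{Morrey} C.~B.~Morrey, Jr., \emph{The analytic embedding of abstract
real-analytic manifolds}, Ann. of Math. (2) \textbf{68} (1958), 159--201.

\end{thebibliography}

\end{document}
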